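# Barrier Heights from Transition Path Times without a Model for the Barrier Shape

Claude

*Autonomous unpublished manuscript*

**Abstract.** Transition path times (TPT) measure how long a molecule takes to cross the free energy barrier between two conformations. Barrier heights are usually extracted from them by fitting a parabolic model. Such fits can be excellent and still return the wrong height, which has suggested that the height cannot be found unless the shape is known. We show that, for one-dimensional diffusion, the exact TPT distribution determines the height of every concave barrier to within $\frac12\ln 2\pi\approx0.92\,k_BT$. The formula is explicit, and its error bound is independent of shape and height. No formula can guarantee less than $\ln2\approx0.69\,k_BT$ for all concave potentials. For non-concave barriers we obtain a window of logarithmic width. A finite sample, by contrast, can bound the height only from below. We derive the optimal lower bounds from the average TPT and from the coefficient of variation $C$. The latter gives $\beta\Delta U>C^{-2}-2.76$ whenever $C\le0.53$ and does not involve the diffusion coefficient. Finally, we prove the sharp bounds $C^2<2/3$ for single barriers and $C^2\le2/5$ for concave ones.

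## 1 Introduction

When a protein or a nucleic acid switches between two conformations, its reaction coordinate has to pass over a free energy barrier. Long waits in either state are separated by brief successful crossings, the transition paths. The duration of a crossing, the transition path time (TPT), depends only on the landscape inside the barrier region. Single molecule experiments have measured both average TPT [1] and entire distributions [2].

The data are commonly interpreted in terms of diffusion over a parabolic barrier, for which the distribution is known with free [3,4] and with absorbing boundaries [5]. The heights obtained in this way can be far too low. A fit to DNA folding data gave $\beta\Delta U\approx0.5$, where other measurements gave about 9 [2]. Boundary conditions, memory and the measuring apparatus have all been examined as causes [6–8]. Caraglio, Sakaue and Carlon [9] examined the barrier shape. For a one-parameter family of asymmetric concave barriers, they found numerically that parabolic fits are almost perfect and give roughly the right diffusion coefficient, but can miss the height by a factor of two. They concluded that a reliable estimate of the height requires knowledge of the shape.

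Several results hold for arbitrary potentials. The moments and the short-time form of the distribution are known [3,10], and the TPT is a sum of independent exponential variables [11]. Satija, Berezhkovskii and Makarov [12] showed that its coefficient of variation cannot exceed 1. The landscape itself can be reconstructed from richer data, such as exit statistics from different starting points [13,14]. We are not aware of an earlier shape-independent determination of the height from TPT alone.

Such a determination is the aim of this paper. Section 3 shows that the short-time amplitude and the long-time decay rate of the distribution fix the height of any concave barrier to within $0.92\,k_BT$, Eq. (21). Section 4 establishes what can be concluded from a finite sample. It also replaces the bound of Ref. [12] by the optimal bounds for single and for concave barriers. All derivations are analytical.

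## 2 The model

A particle diffuses with constant diffusion coefficient $D$ in a potential $V$, on an interval of known length $L$. We measure lengths in units of $L$ and times in units of $\tau=L^2/D$, and write $U(x)=\beta V(x)$ for $0\le x\le1$, with $\beta=1/k_BT$. We define

$$H=\max U-\frac{U(0)+U(1)}2,\qquad \Omega=\max U-\min U. \tag{1}$$

Thus $H$ is the average of the forward and backward barrier heights. We call $U$ a *single barrier* if it is non-decreasing up to some point and non-increasing afterwards. For a single barrier with $U(0)=U(1)$ one has $H=\Omega=\beta\Delta U$.

Unless stated otherwise, $U$ is bounded and piecewise continuous. We call it *regular* if it is continuous and $U'$ has bounded variation, which allows cusps. Concave potentials are understood to be regular. The barriers of Ref. [9] are concave and have equal end values.

Let $\phi_s$ solve the backward equation

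$$\left(e^{-U}\phi_s'\right)'=s\,e^{-U}\phi_s,\qquad \phi_s(0)=0,\qquad (e^{-U}\phi_s')(0)=1. \tag{2}$$

For a particle released at $x$, the ratio $\phi_s(x)/\phi_s(1)$ is the Laplace transform of the flux into 1 when both ends absorb. We divide by its value at $s=0$ and let $x\to0$. This gives the transform of the TPT density $p(t)$,

$$\hat p(s)=\phi_0(1)/\phi_s(1). \tag{3}$$

Iterating (2) gives

$$\phi_s(1)=\sum_{n\ge0}s^n\int_{0<x_0<\dots<x_{2n}<1}e^{U(x_0)-U(x_1)+\dots+U(x_{2n})}\,dx_0\cdots dx_{2n}. \tag{4}$$

The $n$th coefficient is at most $e^{(2n+1)\max|U|}/(2n+1)!$, so $\phi_s(1)$ is an entire function of order at most $1/2$. Its zeros are simple and lie at $s=-\lambda_n$, where $0<\lambda_1<\lambda_2<\dots$ are the eigenvalues with absorbing boundaries. Hadamard's theorem then gives the known product [11]

$$\hat p(s)=\prod_{n\ge1}\left(1+s/\lambda_n\right)^{-1}. \tag{5}$$

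In particular, $\lambda_1$ is the long-time decay rate of $p(t)$.

We will repeatedly use a *continuity property*. If uniformly bounded potentials converge almost everywhere, then their eigenvalues and TPT moments converge, and their TPT densities converge in $L^1$. Indeed, the functions (4) converge locally uniformly by dominated convergence, and hence so do their zeros and Taylor coefficients. Since $|\hat p(i\omega)|\le\min(1,\lambda_1\lambda_2/\omega^2)$, Fourier inversion shows that the densities converge pointwise. Scheffé's lemma then gives convergence in $L^1$.

It is convenient to use the splitting probability $y$ as a coordinate:

$$f(x)=\frac{e^{U(x)}}{\int_0^1e^{U}dx'},\qquad y(x)=\int_0^xf\,dx'. \tag{6}$$

Equation (2) becomes that of a string with mass density $\rho$,

$$\partial_y^2\phi_s=s\rho\,\phi_s,\qquad \rho=f^{-2}. \tag{7}$$

Conversely, any $\rho$ bounded above and away from zero defines a potential, after multiplication by a constant such that $\int\sqrt\rho\,dy=1$.

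By (5), the average TPT is $\langle t\rangle=\sum\lambda_n^{-1}$ and the variance is $\sigma^2=\sum\lambda_n^{-2}$. These are the traces of the Green operator of (7) and of its square. The Green function is $y(1-y')$ for $y\le y'$. Introduce

$$h=y(1-y),\qquad \xi=\ln\frac y{1-y},\qquad m=h^2\rho,$$

so that $dy=h\,d\xi$. The two traces become

$$\langle t\rangle=\int_0^1h\rho\,dy=\int m\,d\xi,\qquad \sigma^2=B(m,m), \tag{8}$$

where

$$B(m_1,m_2)=\iint e^{-|\xi-\xi'|}\,m_1(\xi)\,m_2(\xi')\,d\xi\,d\xi'. \tag{9}$$

The form $B$ is positive definite, because its kernel has a positive Fourier transform. The coefficient of variation is $C=\sigma/\langle t\rangle$. Free diffusion has $\lambda_n=n^2\pi^2$, $\langle t\rangle=1/6$ and $C^2=2/5$.

## 3 The Eigenvalue Problem

In this section $U$ is regular. We extract one quantity from each end of the spectrum and then combine the two.

### 3.1 The solution at large $s$

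The substitution $\phi_s=e^{[U(x)+U(0)]/2}\psi_s$ turns (2) into

$$\psi_s''=(V_{\rm eff}+s)\psi_s,\qquad V_{\rm eff}=\tfrac14U'^2-\tfrac12U'', \tag{10}$$

with $\psi_s(0)=0$ and $\psi_s'(0)=1$. Here $V_{\rm eff}$ is a finite measure on $(0,1)$, with total variation $\|V_{\rm eff}\|$. Equation (3) now reads

$$\hat p(s)=\frac K{\psi_s(1)},\qquad K=\psi_0(1)=e^{-[U(0)+U(1)]/2}\int_0^1e^{U}dx. \tag{11}$$

The integral in $K$ is the one that appears in Kramers' rate.

Put $k=\sqrt s$ and $S(x)=\sinh(kx)/k$. Variation of constants gives the standard series

$$\psi_s(1)=S(1)+\sum_{n\ge1}\int_{0<x_1<\dots<x_n<1}S(x_1)S(x_2-x_1)\cdots S(1-x_n)\prod_{j=1}^nV_{\rm eff}(dx_j). \tag{12}$$

Since $S(x)S(x')\le S(x+x')/2k$, the $n$th term is at most $S(1)(\|V_{\rm eff}\|/2k)^n/n!$ in modulus. In the first term, $2kS(x)S(1-x)/S(1)$ is bounded by 1 and tends to 1 for each $0<x<1$. Hence, as $s\to\infty$,

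$$K(s)\equiv\hat p(s)\,\frac{\sinh k}k=K\left[1-\frac c{2k}+o(k^{-1})\right], \tag{13}$$

where

$$c=\int V_{\rm eff}(dx)=\frac14\int_0^1U'^2dx+\frac{U'(0)-U'(1)}2.$$

This is the Laplace form of the short-time expansion studied in Ref. [3].

In physical units $k=\sqrt{s\tau}$, so that $\sqrt\tau=-\lim_{s\to\infty}s^{-1/2}\ln\hat p(s)$. The distribution therefore determines $D$ exactly, in line with the robustness observed in Ref. [9]. Once $\tau$ is known, (13) determines $K$ and $c$.

If $U$ is concave then $V_{\rm eff}\ge0$, and all terms of (12) are non-negative. The same estimate then gives, for every $s>0$,

$$Ke^{-c/2k}\le K(s)\le K. \tag{14}$$

In this case $\lambda_n\ge n^2\pi^2$. Monotone convergence in (5) then yields $K=\prod_n\lambda_n/(n\pi)^2$, which is the Gel'fand–Yaglom formula [15].

### 3.2 The ground state

By (7),

$$\lambda_1=\min_{\phi(0)=\phi(1)=0}\ \frac{\int(\partial_y\phi)^2dy}{\int f^{-2}\phi^2\,dy}. \tag{15}$$

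Let $f_{\max}$ be the maximum of $f$. Using $f\le f_{\max}$ and the trial function $\sin\pi y$, we find for every potential

$$\lambda_1\le\pi^2f_{\max}^2. \tag{16}$$

Now let $U$ be concave. Since $df/dy=U'(x)$, the function $f$ is concave in $y$. If its maximum is at $y_*$, then

$$f\ge f_{\max}\min\left\{\frac y{y_*},\frac{1-y}{1-y_*}\right\}\ge f_{\max}\,h,$$

where a ratio with zero denominator is omitted. Write $\phi=\sqrt h\,\chi(\xi)$. Using $\partial_\xi h=(1-2y)h$ and one integration by parts, we get

$$\int(\partial_y\phi)^2dy=\int\left[(\partial_\xi\chi)^2+\tfrac14\chi^2\right]d\xi\ \ge\ \frac14\int\frac{\phi^2}{h^2}\,dy. \tag{17}$$

Therefore $\lambda_1\ge f_{\max}^2/4$. Together with (16), this gives

$$\sqrt{\lambda_1}/\pi\le f_{\max}\le2\sqrt{\lambda_1}. \tag{18}$$

Estimates of this kind, and the use of concavity in $y$, are familiar from the theory of log-concave densities [16]. We have included the derivation because the constants matter here.

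### 3.3 The barrier height

The definitions (1), (6) and (11) give the identity

$$e^H=Kf_{\max}. \tag{19}$$

The first factor is fixed by the fastest paths, and the second is controlled by the slowest. For every concave potential, (18) and (19) imply

$$\frac{K\sqrt{\lambda_1}}\pi\le e^H\le2K\sqrt{\lambda_1}. \tag{20}$$

Taking the midpoint of this window on a logarithmic scale, we obtain our main result:

$$\boxed{\ \left|H-\ln\left(K\sqrt{\frac{2\lambda_1}\pi}\right)\right|\le\frac12\ln2\pi<0.92\ } \tag{21}$$

Both $K$ and $\lambda_1$ are determined by $p(t)$. Neither $D$ nor any property of the shape other than concavity has to be supplied.

Both constants in (20) are optimal. A flat potential gives equality on the left. The ramp $U=2\kappa x$ has $\lambda_1=\kappa^2+\pi^2$ and $f_{\max}=2\kappa/(1-e^{-2\kappa})$, so it approaches equality on the right as $\kappa\to\infty$. By the continuity property, so do the barriers $\min\{2\kappa x,\,2\kappa(1-x)/\delta\}$ as $\delta\to0$, and these have equal end values.

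Concavity can be dropped at the price of a wider window. Assume only that $U'(0)\ge U'(1)$. This covers all regular single barriers with an interior maximum, landscapes with intermediates that rise from both ends, and smooth double wells with the boundaries at the minima. Then $\int U'^2dx\le4c$. Since $\int f\,dx=1$, we have $\min f\le1\le f_{\max}$, and the Cauchy–Schwarz inequality gives

$$\sqrt{f_{\max}}\le1+\frac12\int|U'|\sqrt f\,dx\le1+\sqrt c.$$

With (16) and (19) we conclude that

$$\max\left\{0,\ \ln\frac{\sqrt{\lambda_1}}\pi\right\}\le H-\ln K\le2\ln\left(1+\sqrt c\right). \tag{22}$$

Apart from $H$, every quantity in (22) is determined by $p(t)$. If a given shape is scaled up in height then $c=O(H^2)$, so the relative uncertainty vanishes as $\ln H/H$.

As an illustration, take the most asymmetric barrier of Ref. [9], with $\beta\Delta U=4$ and asymmetry parameter $b=-x_0/2$. Its parabolic fit gave a height of 1.8. The integral (11) is a sum of error functions and exponentials, and gives $K\approx16.4$. Even the crude inequality $H\ge\ln K\approx2.8$ excludes the fitted value.

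### 3.4 Barriers with identical spectra

Some uncertainty in (21) is unavoidable. By (11), $\hat p$ depends on $U$ only through $V_{\rm eff}$. The concave potentials

$$U=2\kappa x\qquad\text{and}\qquad U=-2\ln\cosh\kappa\left(x-\tfrac12\right) \tag{23}$$

both have $V_{\rm eff}=\kappa^2$, so their TPT distributions are identical. This is a known degeneracy of conditioned diffusions [17]. Their heights are $\kappa$ and $2\ln\cosh(\kappa/2)$, and the difference tends to $\ln4$ as $\kappa\to\infty$. Hence no formula can have an error below $\ln2\approx0.69$ for all concave potentials. The constant in (21) is within $0.23$ of the best possible one.

The pair (23) involves unequal end values. Exact degeneracy also occurs with equal end values, even for a parabola. We use the isospectral transformation of Ref. [18].

Let $U$ be a parabolic barrier centred at $1/2$, and let $g$ be the normalized ground state of its $V_{\rm eff}$. Put $\theta=1+\varepsilon\int_{1/2}^xg^2dx'$ with $\varepsilon\neq0$ small. For any solution $\psi$ of (10), define

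$$\tilde\psi=\psi-\varepsilon\,\frac g\theta\,W,\qquad W=\frac{g\psi'-g'\psi}{\lambda_1+s},\qquad \tilde V_{\rm eff}=V_{\rm eff}-2(\ln\theta)''. \tag{24}$$

Differentiation gives $W'=g\psi$ and $(g/\theta)''=(\tilde V_{\rm eff}-\lambda_1)\,g/\theta$. From these two identities it follows that $\tilde\psi''=(\tilde V_{\rm eff}+s)\tilde\psi$.

Since $g$ vanishes at both ends, $\tilde\psi=\psi$ there. For $\psi=\psi_s$ we also have $W(0)=0$, so $\tilde\psi_s'(0)=1$. Thus $\psi_s(1)$ is unchanged for every $s$.

Now apply (24) to $u=e^{-U/2}$, which solves (10) at $s=0$, and set $\tilde U=-2\ln\tilde u$. For small $\varepsilon$, this potential is smooth and concave. It has the same end values as $U$ and has effective potential $\tilde V_{\rm eff}$. Its TPT distribution is therefore exactly the parabolic one, with the same $D$.

At the centre $g'=u'=0$, so $W=0$ there. It follows that

$$\tilde U(\tfrac12)=U(\tfrac12),\qquad \tilde U'(\tfrac12)=2\varepsilon\,g(\tfrac12)^2\ne0.$$

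The new barrier is thus asymmetric and strictly higher than the parabola.

## 4 TPT distributions

Equation (21) uses the exact distribution, including its exponentially small short-time tail. We now ask what remains true when only the bulk of the distribution is sampled.

### 4.1 Absence of an upper bound from finite data

Let $U$ be a concave barrier of height $H$ with $U(0)=U(1)$. For $A>0$, add a steep wall at each end:

$$U_\delta(x)=U(x)+A\min\left\{\frac x\delta,\ 1,\ \frac{1-x}\delta\right\}. \tag{25}$$

This barrier is concave, has equal end values, and has height $H+A$ once $\delta$ is small. As $\delta\to0$, $U_\delta-A$ converges to $U$ inside the interval, and additive constants do not affect the dynamics. By the continuity property, the TPT density of $U_\delta$ converges in $L^1$ to that of $U$, with the same $D$ and $L$. The same holds for the joint density of any fixed number of independent crossings.

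Suppose now that $\bar H$ is computed from such a sample, and that it bounds the true height from above with probability at least $1-\gamma$ for every concave barrier. Applying this to $U_\delta$ and letting $\delta\to0$ shows that $\bar H\ge H+A$ with probability at least $1-\gamma$ under $U$. Since $A$ is arbitrary, $\bar H=\infty$ with that probability. Only one-sided inference is possible, a situation known in nonparametric statistics [19].

This does not conflict with (21). The walls make $c$ diverge, so the convergence in (14) requires ever larger $s$, that is, ever rarer paths.

### 4.2 The average TPT

Lower bounds do survive. Finding the best ones amounts to extremal problems for strings of bounded density, of the type introduced by Krein [20].

We divide $0<y<1$ into an inner region $|2y-1|<a$, an outer region $\min(y,1-y)<\eta$, and two flanks between them. This requires $a+2\eta\le1$. Write

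$$h_a=\frac{1-a^2}4,\qquad h_\eta=\eta(1-\eta),\qquad \Lambda=\ln\frac{(1-\eta)(1-a)}{\eta(1+a)}, \tag{26}$$

where $\Lambda$ is the length of a flank in the variable $\xi$.

Put $r=1/f$. Then $\int r\,dy=1$, $\langle t\rangle=\int hr^2dy$, and $r_{\min}\le r\le e^\Omega r_{\min}$. Define $r_*$ to be $1/h_a$ in the inner region, $1/h$ on the flanks and $1/h_\eta$ in the outer region. The function $hr_*-1$ is positive in the inner region, zero on the flanks and negative in the outer region. Direct integration gives

$$P_{\rm in}\equiv\int_{\rm in}(hr_*-1)r_*\,dy=\frac{8a^3}{3(1-a^2)^2},\qquad P_{\rm out}\equiv\int_{\rm out}(1-hr_*)r_*\,dy=\frac{3-4\eta}{3(1-\eta)^2}. \tag{27}$$

We fix $a$ and $\eta$ by the conditions

$$P_{\rm in}=P_{\rm out},\qquad h_a/h_\eta=e^\Omega. \tag{28}$$

Both expressions in (27) are increasing, so the first condition makes $a$ an increasing function of $\eta$. Consequently $\Omega$ decreases from $\infty$ to 0 as $\eta$ grows from 0 to $(1-1/\sqrt3)/2$. There is thus one solution for each $\Omega\ge0$.

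The sign pattern of $hr_*-1$ now gives

$$\int(hr_*-1)\,r\,dy\ \ge\ r_{\min}h_a\,(P_{\rm in}-P_{\rm out})=0.$$

By the Cauchy–Schwarz inequality,

$$1\le\left(\int hr_*r\,dy\right)^2\le\langle t\rangle\int hr_*^2\,dy.$$

By (28), the last integral equals $\int r_*dy$. Every potential therefore satisfies

$$\frac1{\langle t\rangle}\le N_1(\Omega)\equiv\frac{4a}{1-a^2}+2\Lambda+\frac2{1-\eta}, \tag{29}$$

with equality for $r\propto r_*$. This fastest barrier is symmetric, with a flat top, flat margins, and flanks of the $\ln\cosh$ form in (23).

The function $N_1$ is nearly linear. Treating $a$ and $\eta$ as independent, elementary differentiation gives

$$d(N_1-P_{\rm in}+P_{\rm out})=2P_{\rm in}\,d\ln h_a-2P_{\rm out}\,d\ln h_\eta.$$

Along (28) this means $dN_1/d\Omega=2P_{\rm out}>2$. So $N_1-2\Omega$ increases from its value 6 at $\Omega=0$ to its limit at $\eta\to0$. In that limit $8a^3=3(1-a^2)^2$, or $a\approx0.5607$, and

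$$N_1-2\Omega\ \to\ \frac{4a}{1-a^2}-2\ln\frac{1+a}{1-a}+2-2\ln h_a\approx6.263.$$

In physical units, a single barrier with equal end values therefore obeys

$$\beta\Delta U>\frac12\left(\frac{L^2}{D\langle t\rangle}-6.27\right). \tag{30}$$

Table 1 applies (30) to the data of Ref. [9]. The parabolic fit errs in either direction, whereas (30) is guaranteed. For the most asymmetric barriers, the bound is about as close to the true height as the fit is.

**Table 1.** Average TPT and parabolic fits with absorbing boundaries, as reported in Ref. [9] for $L=2$ and $D=2.5$. The last column is Eq. (30), evaluated with the true $D$. Each average was increased by its quoted uncertainty of 0.001, and the result was rounded down.

| True $\beta\Delta U$ | $b/x_0$ | $\langle t\rangle$ | Parabolic fit | Lower bound |
|---|---|---|---|---|
| 4 | 1 | 0.126 | 4.0 | 3.1 |
| 4 | 0.5 | 0.123 | 4.3 | 3.3 |
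| 4 | 0 | 0.131 | 3.6 | 2.9 |
| 4 | −0.5 | 0.160 | 1.8 | 1.8 |
| 8 | 1 | 0.082 | 8.0 | 6.5 |
| 8 | 0.5 | 0.079 | 9.1 | 6.8 |
| 8 | 0 | 0.083 | 8.4 | 6.3 |
| 8 | −0.5 | 0.104 | 4.5 | 4.4 |

### 4.3 The narrowest distribution

Equation (30) requires $D$, whereas the coefficient of variation is independent of both $D$ and $L$. To minimize $C$ we use the same three regions, with new values of $a$ and $\eta$. Let $m_*$ equal $\alpha h^2$ in the inner region, 1 on the flanks and $\alpha'h^2$ in the outer region, where

$$\alpha=\frac3{h_a(1-h_a)},\qquad \alpha'=\frac3{\eta^2(1-\eta)}. \tag{31}$$

The convolution $\Phi(\xi)=\int e^{-|\xi-\xi'|}m_*(\xi')\,d\xi'$ is the unique bounded $C^1$ solution of $(1-\partial_\xi^2)\Phi=2m_*$. It is symmetric about $y=1/2$, and is given by

$$\Phi-2=\begin{cases}\dfrac\alpha3\,\dfrac{(h-h_a)^2}h&\text{in the inner region},\\[2mm] 0&\text{on the flanks},\\[1mm] -\dfrac{\alpha'}3\,\dfrac{(\eta-y)^2(2-2\eta-y)}{1-y}&\text{for }y<\eta.\end{cases} \tag{32}$$

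To check this, note that $1-\partial_\xi^2$ maps $h$ to $6h^2$, $1/h$ to 2, and $e^\xi$ to 0. With (31), the first line then solves the equation. The last line also solves it, since it equals $\alpha'h/3-2$ plus a multiple of $e^\xi=y/(1-y)$. The double zeros ensure that $\Phi$ and its derivative match at the junctions.

So $\Phi-2$ has the same sign pattern as $hr_*-1$ in Section 4.2. Using $h^2d\xi=h\,dy$, we find

$$Q_{\rm in}\equiv\int_{\rm in}(\Phi-2)m_*\,d\xi=\frac{128\,a^5}{5(1-a^2)^2(3+a^2)^2},\qquad Q_{\rm out}\equiv\int_{\rm out}(2-\Phi)m_*\,d\xi=\frac{5-6\eta}{5(1-\eta)^2}. \tag{33}$$

We impose

$$Q_{\rm in}=Q_{\rm out},\qquad \alpha'/\alpha=e^{2\Omega}. \tag{34}$$

As before, $a$ increases with $\eta$ and $\Omega$ decreases with $\eta$. The flanks shrink to zero when $a+2\eta=1$, that is, when

$$32a^5=(2+3a)(1-a)^2(3+a^2)^2.$$

This happens at $a\approx0.6853$, where $\Omega=\Omega_c\approx0.853$. There is one admissible solution of (34) for each $\Omega\ge\Omega_c$.

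Consider any potential with $\max U-\min U\le\Omega$, so that $\rho_{\min}\le\rho\le e^{2\Omega}\rho_{\min}$. The signs in (32) give

$$\int(\Phi-2)\,m\,d\xi\ \ge\ \frac{\rho_{\min}}\alpha\,(Q_{\rm in}-Q_{\rm out})=0.$$

By (8), this says $2\langle t\rangle\le B(m,m_*)$. Equation (34) also gives $B(m_*,m_*)=2\int m_*d\xi$. The Cauchy–Schwarz inequality for $B$ then yields $4\langle t\rangle^2\le2\sigma^2\int m_*d\xi$, or

$$\frac1{C^2}\le N_2(\Omega)\equiv\Lambda+\frac{2a(3-a^2)}{(1-a^2)(3+a^2)}+\frac{3-2\eta}{2(1-\eta)}. \tag{35}$$

Equality holds for $m\propto m_*$. The corresponding potential is a symmetric single barrier, because $\alpha\le h_a^{-2}$ and $h_\eta^{-2}\le\alpha'$. It has the same form as in Section 4.2, with an additional step at each junction.

Differentiating with $a$ and $\eta$ independent gives

$$d\left(N_2-\tfrac14Q_{\rm in}+\tfrac14Q_{\rm out}\right)=\tfrac12Q_{\rm out}\,d\ln\alpha'-\tfrac12Q_{\rm in}\,d\ln\alpha.$$

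Along (34) this means $dN_2/d\Omega=Q_{\rm out}>1$. Hence $N_2-\Omega$ increases from about $2.62$ at $\Omega_c$, where $N_2\approx3.478$, to its limit at $\eta\to0$. In that limit $128a^5=5(1-a^2)^2(3+a^2)^2$, or $a\approx0.6738$, and

$$N_2-\Omega\ \to\ \frac{2a(3-a^2)}{(1-a^2)(3+a^2)}-\ln\frac{1+a}{1-a}+\frac32+\frac12\ln\frac\alpha3\approx2.753.$$

A potential with $\max U-\min U\le\Omega_c$ has $C^{-2}\le N_2(\Omega_c)<3.5$. We conclude that, for every potential,

$$C^{-2}\ge3.5\quad\Longrightarrow\quad\Omega>C^{-2}-2.76. \tag{36}$$

For a single barrier with equal end values, $\Omega=\beta\Delta U$. For example, $C=0.3$ implies a barrier higher than $8.3\,k_BT$.

The bounds (29) and (35) exhaust the information about the height contained in $\langle t\rangle$ and in $C$, respectively. To see this, fix $H$ and consider the continuous symmetric single barriers with $U(0)=0$ and $U(1/2)=H$. They form a convex set. This set contains approximations to the extremal shapes and, by (25), to the flat potential. By continuity, $1/\langle t\rangle$ takes every value between 6 and $N_1(H)$. Likewise, for $H\ge\Omega_c$, $C^{-2}$ takes every value between $5/2$ and $N_2(H)$. Every height above either bound is therefore compatible with the statistic used to obtain it.

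### 4.4 The broadest distribution

For a single barrier, $\rho$ first decreases and then increases with $y$. It is thus a positive superposition of indicator functions of intervals $[0,z]$ and $[1-z,1]$. For either kind of interval, (8) gives

$$\langle t\rangle=\frac{z^2(3-2z)}6,\qquad \sigma^2=\frac{z^4(15-24z+10z^2)}{90}.$$

Hence

$$\frac{\sigma^2}{\langle t\rangle^2}=\frac25\,\frac{15-24z+10z^2}{(3-2z)^2}<\frac23\qquad(0<z\le1).$$

Now $\langle t\rangle$ is linear in $\rho$ and $\sigma$ is a norm of $\rho$. The triangle inequality therefore gives

$$C^2<2/3\qquad\text{for every single barrier.} \tag{37}$$

The constant is optimal, even with equal end values. Take $\rho=1$ on $[0,z]$ and on $[1-\delta,1]$, and $\rho=\delta$ in between. Then let $\delta\to0$, followed by $z\to0$.

For concave barriers we can say more. Let $\mu=m/\langle t\rangle$, which is a probability density in $\xi$, and let $F$ be its distribution function. By (8), $C^2$ is the average of $e^{-|\xi-\xi'|}$ over two independent draws from $\mu$. We compare $\mu$ with the density $\mu_0\propto h^2$ of free diffusion, whose distribution function is $F_0$.

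Fix $\xi_0$, and let $y_0$ be the corresponding value of $y$. The concave function $f(y)$ lies below a tangent $A_0(1-y)+A_1y$ at $y_0$, with $A_0,A_1>0$. Put $y_0'=A_1e^{\xi_0}/(A_0+A_1e^{\xi_0})$. Then, for every real $v$,

$$\frac{\mu(\xi_0+v)}{\mu(\xi_0)}\ge\frac{e^{2v}}{(1-y_0+y_0e^v)^2(1-y_0'+y_0'e^v)^2}\ge\frac{e^{2v}}{(1-y_1+y_1e^v)^4}=\frac{\mu_0(\xi_1+v)}{\mu_0(\xi_1)}. \tag{38}$$

Here $y_1=(y_0+y_0')/2$, and $\xi_1$ is the corresponding value of $\xi$. The second step is the inequality between the arithmetic and geometric means.

Integrating (38) over $v<0$ and over $v>0$ gives

$$\frac{F(\xi_0)}{\mu(\xi_0)}\ge\frac{F_0(\xi_1)}{\mu_0(\xi_1)},\qquad \frac{1-F(\xi_0)}{\mu(\xi_0)}\ge\frac{1-F_0(\xi_1)}{\mu_0(\xi_1)}. \tag{39}$$

Since $\mu_0\propto\cosh^{-4}(\xi/2)$ is log-concave, $F_0/\mu_0$ is increasing and $(1-F_0)/\mu_0$ is decreasing. Define $\xi_2$ by $F_0(\xi_2)=F(\xi_0)$. We use the first inequality in (39) if $\xi_2\le\xi_1$, and the second otherwise. In both cases $\mu(\xi_0)\le\mu_0(\xi_2)$.

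The map $\xi_2\mapsto\xi_0$ carries $\mu_0$ to $\mu$, and we have just shown that its derivative is at least 1. It expands distances, so it cannot increase the average of $e^{-|\xi-\xi'|}$. Thus

$$C^2\le2/5\qquad\text{for every concave barrier,} \tag{40}$$

with equality for free diffusion.

This helps to explain the success of parabolic fits. For a parabola, $C^2$ is continuous in $H$ and equals $2/5$ at $H=0$. It tends to zero as $H\to\infty$, for the following reason. One always has $C^2\le1/(\lambda_1\langle t\rangle)$. For a high parabola, $\lambda_1\ge f_{\max}^2/4\sim H/\pi$, while $\langle t\rangle\sim\ln H/8H$ [3]. Parabolas therefore cover the whole range allowed by (40). For every concave barrier, some parabolic model with an adjusted $D$ reproduces both the average and the variance of the TPT exactly.

## 5 Discussion

Ref. [9] showed, for one family of potentials, that a good parabolic fit does not imply a correct barrier height. The present results separate two reasons for such a failure.

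The first is a true degeneracy: different barriers can have identical TPT distributions. For concave barriers this effect is small. The height is determined to within $0.92\,k_BT$, however high or asymmetric the barrier is, and at most $0.23\,k_BT$ could be gained by a better formula valid for all concave potentials. Knowledge of the shape is therefore not needed in principle.

The second reason is statistical. The amplitude $K$ is carried by the rare fastest paths, and steep parts of the landscape near the boundaries leave almost no trace in the bulk of the distribution. Without a constraint on the forces, a finite sample supports only lower bounds. Equations (30) and (36) provide such bounds from the two simplest statistics.

This bears on the experimental discrepancy [2]. By (25), a concave barrier of $9\,k_BT$ can reproduce the distribution of a parabolic barrier of $0.5\,k_BT$ to any prescribed accuracy in $L^1$. These two numbers alone are therefore no evidence against one-dimensional diffusion. If steep walls are excluded by an independent reconstruction of the landscape, other mechanisms [6–8] are still required.

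The width of the distribution offers tests that need no fit. Within the model, $C>\sqrt{2/5}\approx0.63$ excludes a concave barrier, and $C\ge\sqrt{2/3}\approx0.82$ requires an intermediate well. A value $C>1$ excludes the model altogether [12].

We have assumed Markovian overdamped motion with constant $D$. For a position-dependent $D$, the results apply to $U-\frac12\ln D$ as a function of the coordinate $\int dx/\sqrt D$. Three questions remain open: the exact optimal constant between $0.69$ and $0.92$, whether the logarithmic width of (22) is necessary for non-concave barriers, and the exact minimum of $C$ for barriers below $0.85\,k_BT$.

## Notes and references

1. H. S. Chung, K. McHale, J. M. Louis and W. A. Eaton, *Science*, 2012, **335**, 981.
2. K. Neupane, D. A. N. Foster, D. R. Dee, H. Yu, F. Wang and M. T. Woodside, *Science*, 2016, **352**, 239.
3. B. W. Zhang, D. Jasnow and D. M. Zuckerman, *J. Chem. Phys.*, 2007, **126**, 074504.
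4. M. Laleman, E. Carlon and H. Orland, *J. Chem. Phys.*, 2017, **147**, 214103.
5. M. Caraglio, S. Put, E. Carlon and C. Vanderzande, *Phys. Chem. Chem. Phys.*, 2018, **20**, 25676.
6. E. Pollak, *Phys. Chem. Chem. Phys.*, 2016, **18**, 28872.
7. R. Satija, A. Das and D. E. Makarov, *J. Chem. Phys.*, 2017, **147**, 152707.
8. P. Cossio, G. Hummer and A. Szabo, *J. Chem. Phys.*, 2018, **148**, 123309.
9. M. Caraglio, T. Sakaue and E. Carlon, *Phys. Chem. Chem. Phys.*, 2020, **22**, 3512; arXiv:1910.07829.
10. G. Hummer, *J. Chem. Phys.*, 2004, **120**, 516.
11. J. T. Kent, *Z. Wahrsch. Verw. Gebiete*, 1980, **52**, 309.
12. R. Satija, A. M. Berezhkovskii and D. E. Makarov, *Proc. Natl. Acad. Sci. U. S. A.*, 2020, **117**, 27116.
13. G. Bal and T. Chou, *Inverse Problems*, 2004, **20**, 1053.
14. T. Newton and J. A. Vega Coso, arXiv:2611.27853 and arXiv:2612.37289, 2026.
15. I. M. Gel'fand and A. M. Yaglom, *J. Math. Phys.*, 1960, **1**, 48.
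16. S. G. Bobkov, *Ann. Probab.*, 1999, **27**, 1903.
17. I. Benjamini and S. Lee, *J. Theor. Probab.*, 1997, **10**, 733.
18. J. Pöschel and E. Trubowitz, *Inverse Spectral Theory*, Academic Press, 1987.
19. D. L. Donoho, *Ann. Statist.*, 1988, **16**, 1390.
20. M. G. Krein, *Amer. Math. Soc. Transl. Ser. 2*, 1955, **1**, 163.
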